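# A short proof that finite-rank fractional Lieb–Thirring inequalities have optimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yang proved that the best constant in the finite-rank Lieb–Thirring inequality for $(-\Delta)^s$, $0<s<1$, is attained for every rank and every subcritical exponent. We give a one-page proof, valid for all $s>0$. It uses the Sobolev and Rellich theorems, the min–max principle and the rank–nullity theorem. We also give short proofs of their two companion theorems, on the structure of optimizers and on strict binding.

## 1. Introduction

Throughout, functions are real, and
$$
d,N\in\mathbb N,\qquad s>0,\qquad \gamma>\max\Big\{0,\,1-\frac d{2s}\Big\},\qquad p=\gamma+\frac d{2s}.
$$
For $V\in L^p(\mathbb R^d)$, let $H_V=(-\Delta)^s-V$ be the operator with form
$$
q_V(u,v)=\int(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v-\int Vuv,\qquad u,v\in H^s(\mathbb R^d),
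$$
and write $q_V(u)=q_V(u,u)$. Let $-E_1(V)\le -E_2(V)\le\cdots$ be its negative eigenvalues, counted with multiplicity. Set $E_j(V)=0$ if there are fewer than $j$ of them. Define
$$
S_N(V)=\sum_{j=1}^N E_j(V)^\gamma,\qquad
L_N=\sup_{0\le V\in L^p,\ V\ne0}\frac{S_N(V)}{\int V^p},\qquad S_0=L_0=0 .
$$
Thus $L_N$ is the constant $L^{(N)}_{\gamma,d,s}$ of [CY]. It is nondecreasing in $N$.

An *optimizer* is a nonzero $V\ge0$ attaining the supremum. The scaling $V\mapsto t^{2s}V(t\,\cdot)$ multiplies both $S_N(V)$ and $\int V^p$ by $t^{2s\gamma}$. Optimizers and maximizing sequences can therefore be *normalized* by $\|V\|_p=1$.

**Theorem 1.** *The constant $L_N$ is attained. More precisely, every normalized maximizing sequence has a subsequence that, after translations, converges weakly in $L^p$ to an optimizer. If $L_{\lfloor N/2\rfloor}<L_N$, the convergence is strong.*

### Previous results

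For $s=1$, Frank, Gontier and Lewin proved existence for $\gamma\ge1$ by duality [FGL1]. They then covered all subcritical $\gamma$ through a full bubble decomposition of maximizing sequences [FGL2].

For $0<s<1$, Theorem 1 is due to Chen and Yang [CY, Theorem 1.1, its proof, and Remark 1.2]. Theirs is the only proof I know in this range. Like [FGL2], it applies concentration–compactness to the potentials and shows that the spectrum splits when the potential does. This requires:

- two fractional IMS localization formulas;
- continuity of the eigenvalues in the potential, in the kinetic coefficient, and along tight weakly convergent sequences;
- tail bounds for eigenfunctions and estimates of nonlocal cross terms;
- reorthogonalization of truncated eigenfunctions.

See [CY, Section 3]. The endpoint $\gamma=0$ is a different problem, studied by Li and Zeng [LZ] using a profile decomposition of eigenfunctions.

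### What is new

The proof below needs none of the ingredients in this list, and its existence part makes no case distinction between compactness and dichotomy.

We take weak limits of the eigenfunctions and look at their linear relations. Independent limits are eigenfunctions for the limiting potential. Each relation gives a combination of the original eigenfunctions that tends weakly to zero. Such a combination is already a good trial function for the part of the potential outside any fixed ball. By rank–nullity, these two cases account for all the eigenvalues.

No trial function is ever cut off, so the nonlocality of $(-\Delta)^s$ plays no role. The proof covers $s=1$, and also $s>1$, a case I have not found in the literature.

The new argument is Step 2 of Section 3. Step 1 is the usual nonvanishing argument of Lions [Ln, Lemma I.1]. Step 3 follows the pattern of Lieb's missing-mass method [Lb].

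Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves the other two theorems of [CY]. No result of [CY], [FGL1] or [FGL2] is used.

## 2. Standard facts

Put $r=2p/(p-1)$. Then $2<r<\infty$ and $\frac12-\frac1r=\frac1{2p}<\frac sd$, so $r$ is a subcritical Sobolev exponent. Hölder's inequality gives
$$\int |V|u^2\le\|V\|_p\|u\|_r^2.$$
We use the following textbook facts; see [DPV], [T] and [RS].

**(A) Sobolev.** With $\theta=d/(2sp)<1$, we have $\|u\|_r\le C\|(-\Delta)^{s/2}u\|_2^{\theta}\|u\|_2^{1-\theta}$. By Young's inequality,
$$
q_V(u)\ge\tfrac12\|(-\Delta)^{s/2}u\|_2^2-C\|u\|_2^2\qquad\text{if }\|V\|_p\le1. \tag{1}
$$

**(B) Rellich.** For a cube $Q$, the embedding $H^s(Q)\subset L^r(Q)$ is compact. We use the Sobolev–Slobodeckij norm on $H^s(Q)$. Its square is a sum of integrals of nonnegative functions over $Q$ and $Q\times Q$. Hence $\sum_Q\|u\|_{H^s(Q)}^2\le C\|u\|_{H^s(\mathbb R^d)}^2$ when $Q$ runs over the unit lattice cubes.

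**(C) Min–max.** If $q_V(w)\le-e\|w\|_2^2$ on a $j$-dimensional subspace of $H^s$, then $E_j(V)\ge e$.

By Hölder's inequality, (A) and (B), every $V\in L^p$ is a form-compact perturbation, so the negative spectrum of $H_V$ is discrete. By (1), $L_N<\infty$. A sufficiently deep well has a negative eigenvalue, so $L_N>0$.

## 3. Proof of Theorem 1

Let $V_n\ge0$, $\|V_n\|_p=1$ and $S_N(V_n)\to L_N$. We pass to subsequences freely. Assume that $E_j(V_n)\to e_j$ for $j\le N$, and let $e_1\ge\dots\ge e_m>0$ be the nonzero limits. Then
$$\sum_{j=1}^m e_j^\gamma=L_N,$$
so $m\ge1$. For large $n$, choose orthonormal eigenfunctions $u_{1,n},\dots,u_{m,n}$ of $H_{V_n}$ with eigenvalues $-E_1(V_n),\dots,-E_m(V_n)$. By (1), they are bounded in $H^s$.

**Step 1: a nonzero weak limit.** We have $E_1(V_n)\le\int V_nu_{1,n}^2\le\|u_{1,n}\|_r^2$. Summing over the unit lattice cubes and using (B), we get
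$$
E_1(V_n)^{r/2}\le\sum_Q\|u_{1,n}\|_{L^r(Q)}^r\le C\,\|u_{1,n}\|_{H^s}^2\,\sup_Q\|u_{1,n}\|_{L^r(Q)}^{r-2}.
$$
So, after translating $V_n$ together with its eigenfunctions, $\|u_{1,n}\|_{L^r((0,1)^d)}$ stays away from zero. We may assume that
$$
V_n\rightharpoonup V\ge0\ \text{ in }L^p,\qquad u_{j,n}\rightharpoonup u_j\ \text{ in }H^s .
$$
By (B), $u_{j,n}\to u_j$ in $L^r_{\rm loc}$. In particular $u_1\ne0$.

For $\varphi\in C_c^\infty$, we have $u_{j,n}\varphi\to u_j\varphi$ in $L^{r/2}$, the dual of $L^p$. Hence $\int V_nu_{j,n}\varphi\to\int Vu_j\varphi$, and the eigenvalue equations pass to the limit:
$$
H_Vu_j=-e_ju_j\qquad(1\le j\le m). \tag{2}
$$
Since $u_1\neq0$ and $e_1>0$, it follows that $V\ne0$.

**Step 2: rank–nullity.** Call an index $j\le m$ *kept* if $u_j\notin\operatorname{span}\{u_i:i<j\}$, and *lost* otherwise. Let $k$ be the number of kept indices.

Suppose that $j$ is the $a$-th kept index. Then $\operatorname{span}\{u_1,\dots,u_j\}$ has dimension $a$. By (2), it lies in the spectral subspace of $H_V$ for $(-\infty,-e_j]$. Thus $E_a(V)\ge e_j$, and so
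$$
\sum_{j\text{ kept}}e_j^\gamma\le S_k(V). \tag{3}
$$

Suppose that $j$ is the $b$-th lost index. Then $\operatorname{span}\{u_1,\dots,u_j\}$ has dimension $j-b$, so the space of relations
$$
Z=\Big\{c\in\mathbb R^j:\ \sum_{i\le j}c_iu_i=0\Big\}
$$
has dimension $b$. Fix a ball $B$ and put $W_n=V_n\mathbf 1_{\mathbb R^d\setminus B}$. For a unit vector $c\in Z$, the function
$$
w=\sum_{i\le j}c_iu_{i,n}=\sum_{i\le j}c_i(u_{i,n}-u_i)
$$
has $\|w\|_2=1$ and satisfies
$$
q_{W_n}(w)=q_{V_n}(w)+\int_BV_nw^2\le-E_j(V_n)+\sum_{i\le j}\|u_{i,n}-u_i\|_{L^r(B)}^2 .
$$
Here the first expression for $w$ bounds $q_{V_n}(w)$. The second, with the Hölder and Cauchy–Schwarz inequalities, bounds the integral.

The right side does not depend on $c$ and tends to $-e_j$. Since the $u_{i,n}$ are orthonormal, these functions $w$ form the unit sphere of a $b$-dimensional space. So (C) gives $\liminf_nE_b(W_n)\ge e_j$. There are at most $N-k$ lost indices, and therefore
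$$
\sum_{j\text{ lost}}e_j^\gamma\le\liminf_n S_{N-k}(W_n)\le L_{N-k}\liminf_n\Big(1-\int_BV_n^p\Big)\le L_{N-k}\Big(1-\int_BV^p\Big). \tag{4}
$$
The last inequality is weak lower semicontinuity of the norm in $L^p(B)$.

**Step 3: conclusion.** Put $\alpha=\int V^p\in(0,1]$. Add (3) and (4), and let $B$ increase to $\mathbb R^d$:
$$
L_N\le S_k(V)+(1-\alpha)L_{N-k}. \tag{5}
$$
Since $S_k\le S_N$ and $L_{N-k}\le L_N$, this gives $S_N(V)\ge\alpha L_N$. Thus $V$ is an optimizer.

For the last assertion, (5) gives $L_N\le\alpha L_k+(1-\alpha)L_{N-k}$. If $\alpha<1$, then $L_k=L_{N-k}=L_N$, and hence $L_{\lfloor N/2\rfloor}=L_N$. So $L_{\lfloor N/2\rfloor}<L_N$ forces $\|V\|_p=1=\|V_n\|_p$. Then $V_n\to V$ strongly, by uniform convexity of $L^p$. ∎

*Illustration.* Take two identical wells, one fixed and one receding, each with ground state $\phi$. The two lowest eigenfunctions are close to $(\phi\pm\phi(\cdot-x_n))/\sqrt2$, and both converge weakly to $\phi/\sqrt2$. The index $1$ is kept and the index $2$ is lost. The relation $u_1-u_2=0$ selects the state in the receding well.

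## 4. The companion theorems

In this section $0<s<1$ and $\beta=d+2s$. For $E>0$, let $G_E$ be the convolution kernel of $((-\Delta)^s+E)^{-1}$. As in [CY], we use the following facts from [FLS, Lemma C.1]:

- $G_E>0$ and $\int G_E=1/E$;
- $G_E\in L^\ell$ whenever $1\le \ell\le\infty$ and $1-1/\ell<2s/d$;
- $|x|^{\beta}G_E(x)\to a_{d,s}E^{-2}$ as $|x|\to\infty$, for a constant $a_{d,s}>0$.

The next two statements are Theorems 1.3 and 1.5 of [CY].

**Theorem 2.** *Let $V$ be a normalized optimizer for $L_N$. Write $E_j=E_j(V)$ and $K=\#\{j\le N:E_j>0\}$. Let $u_1,\dots,u_K$ be any orthonormal eigenfunctions of $H_V$ with eigenvalues $-E_1,\dots,-E_K$.*

*(i) We have $E_K>E_{K+1}$ and*
$$
V^{p-1}=\frac{\gamma}{pL_N}\sum_{j=1}^KE_j^{\gamma-1}u_j^2 . \tag{6}
$$
*In particular, the $u_j$ solve the nonlinear system obtained by inserting (6) into $H_Vu_j=-E_ju_j$.*

*(ii) We have $u_j\in H^{2s}\cap C_0$ and $V\in C_0$. Both $V$ and, after a choice of sign, $u_1$ are positive everywhere. As $|x|\to\infty$,*
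$$
|x|^\beta u_j(x)\to b_j:=\frac{a_{d,s}}{E_j^2}\int Vu_j,\qquad
|x|^{2\beta}V(x)^{p-1}\to\kappa:=\frac\gamma{pL_N}\sum_{j=1}^K E_j^{\gamma-1}b_j^2>0. \tag{7}
$$

**Theorem 3.** *If $p\ge3+4s/d$, then $L_{2N}>L_N$ for every $N$. Hence $L_N$ is strictly below the full Lieb–Thirring constant $\sup_ML_M$, and every normalized maximizing sequence for $L_N$ is precompact in $L^p$ modulo translations.*

Both rest on one Rayleigh–Ritz estimate. It replaces the degenerate perturbation theory used in [CY] for part (i). For Theorem 3 we keep the strategy and trial potential of [CY], which go back to [GLN] and [FGL1], and only shorten the estimates.

**Lemma 4.** *Fix $D=\operatorname{diag}(\mu_1,\dots,\mu_k)$ with all $\mu_i>0$. Let $U\in L^p$, of any sign, and let $w_1,\dots,w_k\in H^s$ have unit $L^2$ norm. Define matrices $X$ and $Y$ by*
$$
\langle w_i,w_j\rangle=(I+X)_{ij},\qquad -q_U(w_i,w_j)=(D+Y)_{ij}.
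$$
*If $\delta=\|X\|+\|Y\|$ is small enough, then*
$$
L_k\int|U|^p\ge\sum_i\mu_i^\gamma+\gamma\sum_i\mu_i^{\gamma-1}Y_{ii}-C\delta^2 .
$$
*The threshold for $\delta$ and the constant $C$ depend only on $D$ and $\gamma$.*

*Proof.* The positive definite matrix $M=(I+X)^{-1/2}(D+Y)(I+X)^{-1/2}$ represents $-q_U$ in an orthonormal basis of $\operatorname{span}\{w_i\}$. Since $q_{|U|}\le q_U$, (C) gives
$$\operatorname{Tr}M^\gamma\le S_k(|U|)\le L_k\int|U|^p.$$
The map $M\mapsto\operatorname{Tr}M^\gamma$ is smooth on positive definite matrices, so
$$
\operatorname{Tr}M^\gamma=\operatorname{Tr}D^\gamma+\gamma\operatorname{Tr}\big(D^{\gamma-1}(M-D)\big)+O(\delta^2).
$$
Finally, $M-D=Y-\frac12(XD+DX)+O(\delta^2)$, and $XD+DX$ has zero diagonal because $X$ does. ∎

### Proof of Theorem 2(i)

Let $h\in L^p$. Apply Lemma 4 with $U=V+th$, $w_j=u_j$ and $\mu_j=E_j$ for $j\le K$. Then $X=0$ and $Y_{ij}=t\int hu_iu_j$. Since $L_K\le L_N=\sum_{j\le K}E_j^\gamma$, we obtain
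$$
L_N\int|V+th|^p\ge L_N+t\gamma\int h\sum_{j\le K}E_j^{\gamma-1}u_j^2-O(t^2).
$$
The left side equals $L_N+tpL_N\int V^{p-1}h+o(t)$. As $h$ and the sign of $t$ are arbitrary, (6) follows.

Suppose that $E_{K+1}=E_K$. Then there is a unit eigenfunction $v$ with eigenvalue $-E_K$ that is orthogonal to $u_1,\dots,u_K$. We proved (6) for every choice of eigenfunctions, so we may replace $u_K$ in it by $v$ or by $(u_K+v)/\sqrt2$. Hence $u_K^2=v^2=(u_K+v)^2/2$ almost everywhere. This gives $u_Kv=0$ and then $u_K=0$, a contradiction. ∎

### Proof of Theorem 2(ii)

Write $u=u_j$ and $E=E_j$. We have $Vu\in L^{2p/(p+1)}$, and this exponent lies in $(1,2)$. Taking Fourier transforms in the eigenvalue equation gives
$$
u=G_E*(Vu). \tag{8}
$$

*Regularity.* Suppose that $u\in L^\rho$, where $r\le\rho<\sigma\le\infty$ and $\frac1\rho-\frac1\sigma<\frac{2s}d-\frac1p$. Define $\ell\in(1,\infty)$ by $1-\frac1\ell=\frac1p+\frac1\rho-\frac1\sigma$. Then $G_E\in L^\ell$, and the Young and Hölder inequalities give
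$$\|u\|_\sigma\le\|G_E\|_\ell\|V\|_p\|u\|_\rho.$$
Since $\frac{2s}d-\frac1p>0$, we get from $\rho=r$ to $\sigma=\infty$ in finitely many steps. In the last step, (8) is a convolution of functions in $L^\ell$ and $L^{\ell'}$, so $u\in C_0$. Then $V\in C_0$ by (6). Also $(-\Delta)^su=(V-E)u\in L^2$, so $u\in H^{2s}$.

*Positivity.* The quantity $\|(-\Delta)^{s/2}u\|_2^2$ is a positive multiple of $\iint|u(x)-u(y)|^2|x-y|^{-\beta}\,dx\,dy$. Hence $q_V(|u_1|)\le q_V(u_1)$, and $|u_1|$ is also a ground state. Applying (8) to it gives $|u_1|=G_{E_1}*(V|u_1|)>0$ everywhere. By continuity $u_1$ has constant sign, and $V>0$ by (6).

*Decay.* The function $g=V|u|\mathbf 1_{\{V>E/2\}}$ is bounded and compactly supported. By (8),
$$
|u|\le G_E*g+\tfrac E2\,G_E*|u| .
$$
Convolution with $\frac E2G_E$ preserves order and has norm $\frac12$ on $L^2$. Iterating and summing the Neumann series, we get
$$
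|u|\le\sum_{n\ge0}(E/2)^n\big((-\Delta)^s+E\big)^{-n-1}g=G_{E/2}*g=O(|x|^{-\beta}).
$$
Thus $u\in L^1$, $Vu\in L^1$ and $Vu=o(|x|^{-\beta})$.

Now split the integral $|x|^\beta u(x)=\int|x|^\beta G_E(x-y)V(y)u(y)\,dy$ at $|y|=|x|/2$. The inner part tends to $b_j$ by dominated convergence. The outer part is bounded by $E^{-1}|x|^\beta\sup_{|y|\ge|x|/2}|V(y)u(y)|$, which tends to zero. This proves the first limit in (7). The second follows from (6) and $b_1>0$. ∎

### Proof of Theorem 3

Let $V$ be a normalized optimizer for $L_N$, and put $f=V^{p-1}$. By (6), $f\in L^1$. The hypothesis on $p$ says that $2\beta/(p-1)\le d$, so (7) gives $\int V=\infty$.

Let a tilde denote translation by a vector $z$, and let $R=|z|\to\infty$. Put $U=(f+\tilde f)^{1/(p-1)}$. Then $U\ge\max\{V,\tilde V\}$, and $U$ is bounded uniformly in $z$. Since $U^p=U(f+\tilde f)$,
$$
A:=\int U^p-2=\int(U-V)f+\int(U-\tilde V)\tilde f. \tag{9}
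$$
The first integral on the right tends to zero by dominated convergence. The second equals the first with $z$ replaced by $-z$. Hence $A\to0$.

For fixed $x$, (7) gives $R^{2\beta}\tilde f(x)\to\kappa$. Since $f(x)>0$, it follows that $R^{2\beta}(U-V)f\to\kappa V/(p-1)$ pointwise. By Fatou's lemma and $\int V=\infty$,
$$
R^{2\beta}A\to\infty. \tag{10}
$$

Apply Lemma 4 to $U$ and the functions $u_1,\dots,u_K,\tilde u_1,\dots,\tilde u_K$, with $D=\operatorname{diag}(E_1,\dots,E_K,E_1,\dots,E_K)$. The matrix entries are computed from
$$
-q_U(u_i,w)=\int(E_i+U-V)u_iw
$$
and the same identity with $\tilde u_i$ and $\tilde V$.

- In the diagonal blocks, $X$ vanishes, and $Y$ has entries $\int(U-V)u_iu_j$ and $\int(U-\tilde V)\tilde u_i\tilde u_j$. These are $O(A)$, because $|u_iu_j|\le Cf$ by (6). Moreover, (6) and (9) give $\gamma\sum_i\mu_i^{\gamma-1}Y_{ii}=pL_NA$.
- In the off-diagonal blocks, the entries of $X$ and $Y$ are bounded by $C\int|u_i\tilde u_j|$. This is $O(R^{-\beta})$ by (7), since the eigenfunctions are integrable and every point is at distance at least $R/2$ from $0$ or from $z$.

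Thus $\delta^2=O(A^2+R^{-2\beta})=o(A)$, by (10). As $L_{2K}\le L_{2N}$, Lemma 4 yields
$$
L_{2N}(2+A)\ge 2L_N+pL_NA-o(A)>L_N(2+A)
$$
for large $R$, because $p>1$ and $A>0$. So $L_{2N}>L_N$.

For $N\ge2$, it follows that $L_{\lfloor N/2\rfloor}<L_{2\lfloor N/2\rfloor}\le L_N$. For $N=1$, we have $L_0=0<L_1$. Precompactness now follows from Theorem 1. ∎
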